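# Tails of the velocity-correlation distributions after any number of collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution of the scalar product of the velocities of a tagged hard sphere before and after $n$ collisions with a Gaussian bath. Its exponential decay for negative argument, known for the first collision, is obtained exactly for every $n$, dimension, mass ratio and coefficient of restitution. The decay rate is independent of the dimension only up to a critical number of collisions, which we determine. Beyond this number, in two or more dimensions, the particle reverses its velocity by turning in a plane rather than by head-on collisions. The algebraic prefactor and its amplitude are computed on both sides of the transition. For $n\to\infty$ the distribution converges to that of independent velocities, but its decay rate does not: in a steady state it tends to half of the uncorrelated value.

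## I. Introduction

In a dilute molecular or granular gas, a particle forgets its velocity one collision at a time, so it is natural to index correlations by the number of collisions. The statistics of this number were studied by Visco, van Wijland and Trizac [1]. More recently, Yuste, Gómez González and Garzó, building on work of Yang [2], showed that the mean scalar product of two free paths decays almost geometrically with the number of collisions separating them [3].

Burdeau and Viot [4] introduced the full distribution $P_n(z)$ of the scalar product of two velocities separated by $n$ collisions. They computed $P_1$ for Gaussian velocity distributions and found that it is exponential for $z<0$, with the same rate in every dimension. They obtained a second-collision distribution only in one dimension, for particles that exchange their velocities, and studied the other cases by simulation. We know of no later analytical result on these distributions.

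Here we determine the tails of $P_n$ for all $n$. The dimension independence found in Ref. [4] ends at a sharp transition, which for identical elastic spheres occurs already at the second collision. In two or more dimensions the negative tail becomes heavier with each collision, and eventually heavier than for independent velocities.

Our method reduces the problem to an optimization over products of relaxed projections. Representing such products by products of complex numbers is the idea behind scaled relative graphs [5]. For orthogonal projections, the resulting region was identified by Jeong *et al.* [6]. That a product of $n$ points of a disc equals the $n$th power of one of its points is a case of Walsh's coincidence theorem [7]. We also need the uniqueness and nondegeneracy of the optimum, and therefore give a direct proof.

Section II describes the collision sequence and its limit. The decay rates are derived in Sec. III and the amplitudes in Sec. IV. Section V treats Sonine corrections. Two appendices contain the longer calculations.

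Throughout, the quantity of interest is
$$P_n(z)=\overline{\delta(z-\mathbf v_0\cdot\mathbf v_n)},\tag{1}$$
where $\mathbf v_0$ is the velocity before the first collision, $\mathbf v_k$ is the velocity after the $k$th, and the bar is an average over collision sequences. Its decay rates are $\lambda_n^\pm=-\lim_{z\to\pm\infty}|z|^{-1}\ln P_n(z)$.

## II. Collision sequence and infinite-collision limit

As in Ref. [4], we assume molecular chaos and a constant velocity between collisions. The bath particles have mass $m$ and Gaussian velocities at temperature $T$. The tagged particle has mass $M$ and, initially, a Gaussian velocity at temperature $\gamma T$. The coefficient of restitution is $\alpha\in[0,1]$ and the dimension is $d$. We set
$$s=\frac{m(1+\alpha)}{2(M+m)},\quad p=1-s,\quad \rho=p-s,\quad \sigma=2\sqrt{ps},\quad \kappa=\frac ps,\quad g=\frac{\gamma\kappa m}{M}.\tag{2}$$
Thus $|\rho|<1$ and $\rho^2+\sigma^2=1$. For elastic collisions $\kappa=M/m$.

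Velocities are measured in units of $\sqrt{T/(\kappa m)}$, so that each component of the initial Gaussian has variance $g$. Equilibrium and the steady state of an inelastic tracer [8] both correspond to $g=1$. The monodisperse case of Ref. [4] corresponds to $g=(3-\alpha)/(1+\alpha)$. We assume $g\ge1/2$, which covers all three.

Let $\mathbf n_k$ be the unit normal of the $k$th collision. Let $\xi_k$ be the normal velocity of the bath particle in units of $\sqrt{T/m}$. The collision rule reads
$$\mathbf v_k=\mathbf v_{k-1}+\Delta_k\mathbf n_k=Q_k\mathbf v_{k-1}+\sigma\xi_k\mathbf n_k,\tag{3}$$
with $\Delta_k=\sigma\xi_k-2s\,\mathbf v_{k-1}\cdot\mathbf n_k$ and $Q_k=1-2s\,\mathbf n_k\mathbf n_k^{\mathsf T}$.

Brackets will denote averages over independent variables: uniform normals, standard Gaussian $\xi_k$, and Gaussian $\mathbf v_0$. The collision rate is proportional to $|\Delta_k|$. The restriction to approaching pairs can be dropped, because $(\mathbf n_k,\xi_k)\to(-\mathbf n_k,-\xi_k)$ reverses $\Delta_k$ and leaves $\mathbf v_k$ unchanged. The collision frequency is proportional to $\nu(\mathbf v)=\langle|\sigma\xi-2s\,\mathbf v\cdot\mathbf n|\rangle$, which satisfies
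$$\nu(\mathbf v)\ge\nu(0)>0,\qquad \big|\nu(\mathbf v)-2sb_d|\mathbf v|\big|\le\sigma,\qquad b_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d+1)/2)}.\tag{4}$$
Equation (1) becomes
$$P_n(z)=\big\langle W\,\delta(z-\mathbf v_0\cdot\mathbf v_n)\big\rangle,\qquad W=\frac{\prod_{k=1}^n|\Delta_k|}{\bar\nu_g\prod_{k=1}^{n-1}\nu(\mathbf v_k)},\tag{5}$$
where $\bar\nu_g=\langle|\Delta_1|\rangle=2s\sqrt{2(\kappa+g)/\pi}$.

The factors $1/\nu(\mathbf v_k)$ express that every free flight ends in a collision [2,3]. They are absent from the second-collision formula of Ref. [4]. The proof in Sec. III gives the same decay rates with or without them.

Let $f_g$ be the Gaussian density of variance $g$. The map $(a,\xi)\to(\rho a+\sigma\xi,\ \sigma a-\rho\xi)$, with $a=\mathbf v\cdot\mathbf n$, is an orthogonal involution that reverses $\Delta$. Hence $\nu f_1/\bar\nu_1$ is an invariant probability density of the Markov chain $\mathbf v_k$.

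The transition density is positive almost everywhere, so the chain is irreducible and aperiodic. Such a chain converges in total variation to its invariant probability from almost every starting point (Theorem 1 of Ref. [9]). Therefore $P_n$ converges in $L^1$ to
$$P_\infty(z)=\iint d\mathbf v\,d\mathbf v'\,\frac{\nu(\mathbf v)f_g(\mathbf v)}{\bar\nu_g}\,\frac{\nu(\mathbf v')f_1(\mathbf v')}{\bar\nu_1}\,\delta(z-\mathbf v\cdot\mathbf v').\tag{6}$$

## III. Decay of the $n$th-collision velocity-correlation distribution

### A. An exact representation

Write $\mathbf v_0=R\mathbf e$ with $R>0$. By isotropy the unit vector $\mathbf e$ can be fixed. We transport it backwards through the collisions:
$$\mathbf w_n=\mathbf e,\qquad \mathbf w_{k-1}=Q_k\mathbf w_k,\qquad c_k=\sigma\,\mathbf n_k\cdot\mathbf w_k .\tag{7}$$
Put $\mathbf w=\mathbf w_0$, $x=\mathbf e\cdot\mathbf w$ and $c=(c_1,\dots,c_n)$. Equation (3) gives
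$$\mathbf v_0\cdot\mathbf v_n=R^2x+R\,c\cdot\xi .$$
Since $1-Q_k^2=\sigma^2\mathbf n_k\mathbf n_k^{\mathsf T}$, we have $|c|^2=1-|\mathbf w|^2$. In particular, $|\mathbf w|=1$ only if $\mathbf w=\mathbf e$. Define
$$B=\sqrt{x^2+(1-|\mathbf w|^2)/g},\qquad F(\mathbf w)=g(B-x).\tag{8}$$
The function $B$ is bounded away from zero on the compact set of normals, and $F>0$ unless $\mathbf w=\mathbf e$.

At fixed $R$ and fixed normals, substitute $\xi=\eta-Rc/F$. The identity $|c|^2/F=B+x$ gives
$$\mathbf v_0\cdot\mathbf v_n=R\,c\cdot\eta-BR^2,\qquad \frac{R^2}{2g}+\frac{|\xi|^2}{2}=\frac{|\eta|^2}{2}-\frac{\mathbf v_0\cdot\mathbf v_n}{F}.$$
Integrating the delta function over $R$, we obtain for $z<0$
$$P_n(z)=\frac{\Omega_d}{(2\pi g)^{d/2}}\left\langle e^{-|z|/F(\mathbf w)}\,\frac{R^{d-1}\,W}{\sqrt{(c\cdot\eta)^2+4B|z|}}\right\rangle .\tag{9}$$
Here $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$, and $R$ is the positive root of $BR^2-R\,c\cdot\eta=|z|$. The average is over the normals and a standard Gaussian vector $\eta\in\mathbb R^n$. For $z>0$ the same formula holds with $(x,c)$ replaced by $(-x,-c)$, which turns $F(\mathbf w)$ into $F(-\mathbf w)$.

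Equation (9) implies
$$1/\lambda_n^\pm=\max_{\mathbf n_1,\dots,\mathbf n_n}F(\mp\mathbf w).\tag{10}$$
We prove this for $z<0$, the other case being identical, and denote the maximum of $F(\mathbf w)$ by $\mu_n$.

For the upper bound, note that $R\le C(|z|^{1/2}+|\eta|)$ and $W\le C(1+|\eta|+R/F)^n$. Since $F^{-n}e^{-1/F}$ is bounded, $P_n(z)\le C|z|^Ne^{-|z|/\mu_n}$ for $|z|\ge1$ and some $N$.

For the lower bound, keep only the normals with $F>\mu_n-\epsilon$, which have positive measure. At fixed normals, $\Delta_k$ is a multiple of $R$ plus a linear form in $\eta$. This form is not zero, because $\eta_k$ has coefficient $\sigma$. Hence $\liminf_{|z|\to\infty}|\Delta_k|>0$ for almost every $\eta$, while $\nu(\mathbf v_k)=O(|z|^{1/2})$. Fatou's lemma gives $\liminf|z|^Ne^{|z|/(\mu_n-\epsilon)}P_n(z)>0$ for $N$ large enough. This proves Eq. (10).

The same argument applies to Eq. (6), with $\xi=\mathbf v'$, $c=\mathbf e$ and $\mathbf w=0$. It gives $\lambda_\infty^\pm=1/\sqrt g$.

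### B. One dimension

Here $\mathbf w=\rho^n\mathbf e$ for every collision sequence, so that
$$1/\lambda_n^\pm=\sqrt{g^2\rho^{2n}+g(1-\rho^{2n})}\pm g\rho^n .\tag{11}$$
For $n=1$, $\lambda_1^-$ is the coefficient $ab+c$ of Ref. [4]. Both rates tend to $\lambda_\infty^\pm$ as $n\to\infty$. We write $F_0=F(\rho^n\mathbf e)$ for the one-dimensional value of $\mu_n$. In a steady state, $F_0=1-\rho^n$.

### C. Two and more dimensions

For $\mu>0$, the function
$$H_\mu(\mathbf w)=\frac{\mu^2}{g}+2\mu x+|\mathbf w|^2-1=\frac{[\mu-F(\mathbf w)]\,[\mu+F(-\mathbf w)]}{g}\tag{12}$$
has the sign of $\mu-F(\mathbf w)$. Three properties follow.

(a) At fixed $0<|\mathbf w|<1$, $F$ increases strictly with the angle between $\mathbf w$ and $\mathbf e$.

(b) $F+x>0$ for $|\mathbf w|<1$. This is clear for $x\ge0$. For $x<0$ it follows from $H_{-x}=x^2(1/g-2)+|\mathbf w|^2-1<0$.

(c) $F(-t\mathbf e)$ increases strictly on $-1\le t\le1$, since its derivative is $(F-t)/B$. In particular $F\le F(-\mathbf e)=2g$.

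For $d\ge2$, grazing collisions give $\mathbf w=\mathbf e$. The positive tail therefore has the rate
$$\lambda_n^+=\frac1{2g}\qquad\text{for all }n.\tag{13}$$

The negative tail is our main result. We identify a plane containing $\mathbf e$ with $\mathbb C$, with $\mathbf e=1$, and introduce
$$\zeta(\psi)=p-se^{-i\psi}=re^{i\varphi},\qquad 0\le\psi\le\pi,\quad 0\le\varphi\le\pi .\tag{14}$$
We prove in Appendix A that, for all $d\ge2$ and $n\ge1$,
$$\boxed{\ \frac1{\lambda_n^-}=\mu_n=\max_{0\le\psi\le\pi}F\big(\zeta(\psi)^n\big)\ }\tag{15}$$
and that the maximizing angle is unique. There are two regimes.

*Head-on regime.* If $n=1$, or if
$$\rho>0\quad\text{and}\quad(n-\kappa)F_0\le\kappa\rho^n,\tag{16}$$
the maximum is at $\psi=0$. All the optimal normals are parallel to $\mathbf v_0$, and $\mu_n=F_0$, as in one dimension.

*Turning regime.* In every other case $\mu_n>F_0$. The maximizer satisfies $0<n\varphi<\pi$ and
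$$\mu_n\sin n\varphi=\kappa L\sin\varphi,\qquad L=|\mu_n+\zeta^n|=\sqrt{1+\mu_n^2(1-1/g)} .\tag{17}$$
The optimal normals lie in one plane containing $\mathbf v_0$ and rotate by $\varphi$ from each collision to the next. The choice of this plane and of the sense of rotation breaks the symmetry about $\mathbf v_0$.

For $\rho>0$, condition (16) holds when $n\le\kappa$ and fails when $n>2\kappa$ (Appendix A). For $n\ge\kappa$ its left side increases with $n$ and its right side decreases. There is thus a last value $n_c$ for which the rate is independent of the dimension. For $\rho\le0$, $n_c=1$.

In a steady state, condition (16) reads $n(1-\rho^n)\le\kappa$. For a heavy tracer this gives $n_c\simeq t\kappa$, where $t\simeq1.12$ solves $t(1-e^{-2t})=1$.

The rate $\lambda_n^-$ decreases strictly with $n$. Indeed, adding a grazing collision to an optimal sequence leaves $\mathbf w$ unchanged. The longer sequence is not optimal, since all the angles $\psi_k$ of an optimal sequence are equal (Appendix A).

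Consider now large $n$. Near $\psi=\pi$ one has $\ln r=-\kappa\varphi^2/2+O(\varphi^4)$. Taking $\varphi=\pi/n$ there shows that $\mu_n\to2g$. By Appendix A, the maximizer lies between this point and $\psi=\pi$, so $r^n\to1$.

Equation (17) then gives $\sin n\varphi=O(1/n)$. Since $n\varphi\to0$ would imply $F\to0$, we have $n\varphi=\pi-O(1/n)$. Hence $r^n=1-\kappa\pi^2/(2n)+O(n^{-2})$ and $x=-r^n+O(n^{-2})$, so that
$$\mu_n=2g-(2g-1)\frac{\kappa\pi^2}{2n}+O(n^{-2}).\tag{18}$$
Thus $\lambda_n^-\to1/(2g)$, whereas $\lambda_\infty^-=1/\sqrt g$. For $d\ge2$ the limits $n\to\infty$ and $|z|\to\infty$ do not commute.

As an example, take identical elastic spheres ($\kappa=g=1$), for which $\lambda_1^-=\lambda_\infty^-=1$. Here $r=\cos\varphi$, and Eq. (17) gives $\lambda_2^-=2\cos\varphi$. The equation $H_{\mu_2}=0$ becomes
$$\lambda^6+4\lambda^5-8\lambda^3-16\lambda^2+16=0.\tag{19}$$
Its only root in $(0,1)$ is $\lambda_2^-\simeq0.903$, in units of $M/T$.

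## IV. Amplitude of the negative tail

We fix $d\ge2$ and $n\ge2$, and exclude the case of equality in Eq. (16). In the variables of Eq. (9), induction on $k$ gives
$$\mathbf v_k=\frac RF\mathbf V_k+\sigma\sum_{j\le k}\eta_j\,Q_k\cdots Q_{j+1}\mathbf n_j,\qquad \mathbf V_k=Q_k\cdots Q_1(F\mathbf e+\mathbf w)-\mathbf w_k .\tag{20}$$

Write $\mu=\mu_n$ and $\omega=\varphi+\psi$. At the maximizer, Appendix A gives
$$\mathbf w_k=\zeta^{n-k},\qquad \mathbf n_k=\pm e^{i(n-k)\varphi-i\psi/2},\qquad \mu+\zeta^n=Le^{i(n\varphi-\omega)}.$$
The last vector and $\mathbf w_1$ point in directions that are mirror images about $\mathbf n_1$. By induction, each $Q_k$ multiplies it by $\bar\zeta$. It follows that
$$|\mathbf V_k|=|Lr^ke^{-i\omega}-r^{n-k}|,\qquad|\mathbf V_k-\mathbf V_{k-1}|=2s\cos\tfrac\psi2\,\big(Lr^{k-1}+r^{n-k}\big).\tag{21}$$
In the head-on regime these formulas hold with $\psi=\varphi=0$, $r=\rho$ and $L=\mu+\rho^n$.

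The increments in Eq. (21) never vanish. An intermediate vector $\mathbf V_j$ vanishes only in the head-on regime, when $L=\rho^{n-2j}$. We call this the *stopping case* and treat it last.

By the upper bound of Sec. III A, normals outside a small neighborhood of the maximizers give an exponentially smaller contribution to Eq. (9). Inside this neighborhood, Eq. (4) and the inequality $1+|\mathbf a+\mathbf b|\ge(1+|\mathbf a|)/(1+|\mathbf b|)$ give $W\le C(1+R)(1+|\eta|)^{2n-1}$. Dominated convergence therefore applies to the average over $\eta$, uniformly in the normals.

Let $\Lambda=|z|/(\mu^2B)$, with $B$ taken at the maximizer. There $R\simeq\mu\sqrt\Lambda$ and $\mathbf v_k\simeq\sqrt\Lambda\,\mathbf V_k$. As $z\to-\infty$,
$$P_n(z)=\frac{\Omega_d\,\mu^{d-2}\,W_0}{2B\,(2\pi g)^{d/2}}\;\Lambda^{(d-1)/2}\,I\;e^{-|z|/\mu}\,[1+o(1)],\tag{22}$$
where
$$W_0=\sqrt{\frac{\pi}{2(\kappa+g)}}\;\frac{\cos^n(\psi/2)\prod_{k=1}^n(Lr^{k-1}+r^{n-k})}{\prod_{k=1}^{n-1}b_d\,|Lr^ke^{-i\omega}-r^{n-k}|}\tag{23}$$
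and $I=\langle e^{-|z|(1/F-1/\mu)}\rangle$ is an average over the normals.

This average is evaluated in Appendix B. Define
$$X=\frac{s^2r^{n-2}|z|}{2\pi\mu B},\qquad U=\frac{\kappa L}{\mu},\qquad K=\frac{\sin(n-1)\varphi}{\sin\varphi}-(n-1)\cos n\varphi .$$
In the head-on regime $U>n$, and
$$I\simeq(2^{d-2}\Omega_d)^{-n}\big[X^nU^{n-1}(U-n)\big]^{-(d-1)/2}.\tag{24}$$
In the turning regime $K>0$, and
$$I\simeq\frac{\Omega_{d-1}}{\Omega_d^{\,n}}\left[\frac{\sin^n(\psi/2)}{\sin^{n-1}\psi}\right]^{d-2}\Big[X^{(n-1)(d-1)+1}\,K\,(U\cos\varphi)^{n-1}\,U^{(n-2)(d-2)}\Big]^{-1/2}.\tag{25}$$

In the stopping case, $\mathbf v_j$ remains of order one. In a steady state this happens for even $n\le n_c$, at $j=n/2$. The factor $1/(b_d|\mathbf V_j|)$ in Eq. (23) is then replaced by $2s\sqrt\Lambda\,\langle1/\nu(\mathbf Y)\rangle$. Here $\mathbf Y$ is a centered Gaussian vector with independent components, of variance $1-\rho^{2j}$ along $\mathbf e$ and $\kappa/(U-n)$ in each transverse direction (Appendix B).

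Collecting the powers of $|z|$, we obtain $P_n(z)\simeq A_n|z|^{-\theta_n}e^{-\lambda_n^-|z|}$, with $A_n>0$ given by Eqs. (22)–(25) and
$$2\theta_n=\begin{cases}(n-1)(d-1)&\text{head-on, without stopping,}\\ (n-1)(d-1)-1&\text{head-on, with stopping,}\\ (n-2)(d-1)+1&\text{turning.}\end{cases}\tag{26}$$
For identical elastic spheres, for instance, $P_2(z)$ decays as $|z|^{-1/2}e^{-\lambda_2^-|z|}$ in every dimension $d\ge2$.

The derivation of Eqs. (22)–(24) also applies to $n=1$ with $\rho>0$, which provides a check. For $g=1$ they give
$$P_1(z)\simeq\frac{1}{2\sqrt s}\Big(1+\frac1s\Big)^{(1-d)/2}e^{-|z|/(2s)},$$
which is the exact first-collision result of Ref. [4] in our units.

## V. Sonine corrections

Suppose that the initial and bath distributions are Gaussians multiplied by nonnegative polynomials in the squared speed. Integrating out the tangential bath velocities multiplies $W$ by a polynomial in $R$ and by a nonzero polynomial in each $\xi_k$. The new collision frequency still lies between two positive multiples of $1+|\mathbf v|$.

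The upper bound of Sec. III A then holds with a larger $N$. The lower bound also holds, because $\xi_k=\eta_k-Rc_k/F$ either diverges or equals $\eta_k$, so the new factors have a positive lower limit for almost every $\eta$. The decay rates and the value of $n_c$ are therefore unchanged by such corrections, to any finite order.

## VI. Conclusion

We have obtained both decay rates of the velocity-correlation distribution after any number of collisions and in any dimension. For $d\ge2$ we have also found the full leading behavior of the negative tail. The dimension-independent decay found by Burdeau and Viot extends exactly up to $n_c$. Beyond $n_c$ the particle reverses its velocity by turning, and the rate tends to $1/(2g)$ instead of the uncorrelated value $1/\sqrt g$.

The asymptotic formulas hold at fixed $n$. For the positive tail, and at equality in Eq. (16), we have determined the rate but not the prefactor. Forcing between collisions and baths with stretched-exponential tails are not covered.

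## Appendix A: Maximization over the collision normals

**Geometry.** For $\mathbf w_k\ne0$ write, up to a sign,
$$\mathbf n_k=\cos\tfrac{\psi_k}2\,\frac{\mathbf w_k}{|\mathbf w_k|}-\sin\tfrac{\psi_k}2\,\boldsymbol\tau_k,\qquad0\le\psi_k\le\pi,\tag{A1}$$
where $\boldsymbol\tau_k$ is a unit vector orthogonal to $\mathbf w_k$. Let $\zeta(\psi_k)=r_ke^{i\varphi_k}$. Then $Q_k$ multiplies the length of $\mathbf w_k$ by $r_k$ and turns it by $\varphi_k$ towards $\boldsymbol\tau_k$.

Hence $|\mathbf w|=\prod r_k$, and the angle $\Phi$ between $\mathbf w$ and $\mathbf e$ is at most $\sum\varphi_k$. Every product $w=\prod\zeta(\psi_k)$, with arbitrary real $\psi_k$, is realized by coplanar normals.

For $n=1$, $H_\mu=|\mu+\zeta|^2+\text{const}$ is smallest only at $\psi=0$, which settles this case. Let now $n\ge2$.

The modulus $r$ increases strictly with $\psi$. The triangle with vertices $0,p,\zeta$ shows that $\omega=\varphi+\psi\in[0,\pi]$ and
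$$\sin\omega=\kappa\sin\varphi=\frac pr\sin\psi,\qquad(\ln\zeta)'=\frac{is}{r}e^{-i\omega},\qquad\omega'=\frac pr\cos\varphi .\tag{A2}$$
A maximizer of $F$ minimizes $H_\mu$ for $\mu=\mu_n$. If it is planar and $w\ne0$, the condition $\partial H_\mu/\partial\psi_k=0$ reads
$$\operatorname{Im}\big[(\mu w+|w|^2)e^{-i\omega_k}\big]=0.\tag{A3}$$

**A maximizer has $\mathbf w\neq0$ and $\sum\varphi_k<\pi$.** The value $\mathbf w=0$ requires $\rho=0$. In that case $w=\cos^2\!\varphi\,e^{2i\varphi}$ is reachable. For $\varphi=\pi/2-\epsilon$ it has $x\simeq-\epsilon^2$ and $|w|^2\simeq\epsilon^4$, so $F(w)>F(0)$.

Suppose $\sum\varphi_k>\pi$. Move all the $\psi_k$ towards $\pi$ until the sum equals $\pi$. This increases $\prod r_k$, so the resulting planar sequence has a larger $F$ by (a) and (c).

Suppose $\sum\varphi_k=\pi$. By (a), the planar sequence with the same angles is a maximizer, and it has $w<0$. By (b), $\mu w+|w|^2\neq0$, so Eq. (A3) forces every $\psi_k$ to be $0$ or $\pi$. One factor is then $\rho<0$ and the others equal $1$. The same value $w=\rho$ is obtained with two factors $i\sqrt{|\rho|}$, a point of the circle (14). That sequence would also be a maximizer, yet it violates Eq. (A3).

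**All the angles are equal.** Since $\sum\varphi_k<\pi$, property (a) requires $\Phi=\sum\varphi_k$. The sequence is therefore planar and always turns in the same sense.

If $\Phi=0$, every factor is $1$ or $\rho>0$. By (c), all of them equal $\rho$.

If $\Phi>0$, then $\mu w+|w|^2$ has an argument $\omega\in(0,\pi)$, and Eq. (A3) gives $\omega_k=\omega$ for all $k$. By Eq. (A2), all the $\sin\varphi_k$ are equal. No two of the $\varphi_k$ add up to $\pi$, so the $\varphi_k$ are equal, and so are the $\psi_k=\omega-\varphi_k$. This proves Eq. (15). Moreover,
$$(\mu+\bar w)w=Lr^ne^{i\omega},\tag{A4}$$
whose imaginary part is Eq. (17).

**Uniqueness of the angle.** Let $\psi_0$ be the largest angle with $n\varphi=\pi$, or $\psi_0=0$ if there is none. On $J=(\psi_0,\pi)$ we have $0<n\varphi<\pi$. By (a) and (c), an angle $\psi<\psi_0$ gives a smaller $F$ than $\psi_0$. Any nonzero maximizer thus lies in $J$.

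For any $\mu>0$, put $h(\psi)=H_\mu(\zeta^n)$ and $\chi=n\varphi-\omega$. Equation (A2) gives
$$h'=2nps\,r^{2n-2}\sin\psi\,(1-\mu G),\qquad G=\frac{\sin\chi}{p\,r^{n-1}\sin\psi}.\tag{A5}$$
Using $\chi'=(n-1)(s/r)\cos\omega-1$ and $r'/r=(s/r)\sin\omega$, we find
$$p\,r^{n-1}\sin\psi\;G'=(n-1)\frac sr\cos(\omega+\chi)-\frac{\sin(\chi+\psi)}{\sin\psi}=-\frac sr\,K.\tag{A6}$$
For $0<n\varphi<\pi$,
$$K=\sum_{j=0}^{n-2}\big[\cos(n-2-2j)\varphi-\cos n\varphi\big]>0,$$
since every term is positive. Hence $G'<0$ on $J$.

By Eq. (A5), the stationary points of $F(\zeta^n)$ in $J$ are the roots of $FG=1$. At each root $(FG)'=FG'<0$, so there is at most one.

**The two regimes.** For $\rho\le0$, the angle $\psi=0$ was excluded above, and we are in the turning regime.

For $\rho>0$, we have $G(0^+)=(n-\kappa)/(\kappa\rho^n)$, so condition (16) reads $F_0G(0^+)\le1$. Take $\mu=F_0$ in Eq. (A5), so that $h(0)=0$. If the condition fails, $h<0$ for small $\psi>0$. Then $\mu_n>F_0$, and the maximizer is the unique stationary point in $J$.

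If the condition holds, then $n\le2\kappa$. Otherwise $\rho<e^{-2/\kappa}$ would give $t=\rho^n<e^{-4}$ and $H_t(t\mathbf e)\le5t^2-1<0$. This means $F_0>\rho^n$, which contradicts Eq. (16) for $n>2\kappa$.

Now $\varphi\le\arcsin(1/\kappa)<\pi/(2\kappa)$, so $J=(0,\pi)$. Thus $F_0G<1$ on this whole interval, $h$ increases strictly, and $\psi=0$ is the only maximizer.

## Appendix B: Integration over the collision normals

By Eq. (12), near a maximizer $|z|(1/F-1/\mu)$ equals $\Lambda H_\mu/2$ up to a factor tending to one. We expand $H_\mu$ to second order and apply Laplace's method.

Use the coordinates (A1) successively for $k=n,\dots,1$. The uniform measure of each normal is $\Omega_d^{-1}\sin^{d-2}(\psi_k/2)\,d\psi_k\,d\boldsymbol\tau_k$, where $d\boldsymbol\tau_k$ is the surface measure on $S^{d-2}$.

**Head-on regime.** Set $\boldsymbol\psi_k=\psi_k\boldsymbol\tau_k$. We regard it as a vector of $\mathbf e^\perp$ through the smallest rotation aligning $\mathbf w_k$ with $\mathbf e$. Near the origin the measure is $(2^{d-2}\Omega_d)^{-1}d^{d-1}\boldsymbol\psi_k$. We have $r_k^2\simeq\rho^2+ps\,\psi_k^2$ and $\Phi\simeq(s/\rho)|\sum\boldsymbol\psi_k|$. Inserting these in $H_\mu=|\mathbf w|^2+2\mu|\mathbf w|\cos\Phi+\text{const}$ gives
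$$\frac{\Lambda H_\mu}{2}\simeq\pi X\Big[U\sum_k|\boldsymbol\psi_k|^2-\Big|\sum_k\boldsymbol\psi_k\Big|^2\Big].\tag{B1}$$
In each of the $d-1$ transverse directions, the bracket has the eigenvalue $U$ with multiplicity $n-1$ and the simple eigenvalue $U-n$. The latter is positive exactly when inequality (16) is strict. The Gaussian integral gives Eq. (24).

**Turning regime.** The vector $\boldsymbol\tau_n$ is free and contributes $\Omega_{d-1}$. Put $\psi_k=\psi+\epsilon_k$, and let $\bar\epsilon$ be the mean of the $\epsilon_k$. For planar sequences,
$$\ln w\simeq n\ln\zeta(\psi+\bar\epsilon)+\tfrac12(\ln\zeta)''\sum_k(\epsilon_k-\bar\epsilon)^2 .$$
Equations (A5) and (A6) give $h''=2n\mu s^2r^{n-2}K$. Equations (A2) and (A4) give
$$\operatorname{Re}\big[(\mu+\bar w)\,w\,(\ln\zeta)''\big]=Lsr^{n-1}\omega'=\mu s^2r^{n-2}U\cos\varphi .$$

For $j=1,\dots,n-1$, let $\boldsymbol\delta_j\in\mathbb R^{d-2}$ be the angular deviation of $\boldsymbol\tau_{n-j}$ from the direction that continues the great circle from $\mathbf e$ through $\mathbf w_{n-j}$. The spherical law of cosines, applied at each step, gives
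$$\Phi\simeq\sum_k\varphi_k-\sum_j\frac{\sin j\varphi\,\sin\varphi}{2\sin(j+1)\varphi}\,|\boldsymbol\delta_j|^2 .$$
We also have $\partial H_\mu/\partial\Phi=-2\mu r^n\sin n\varphi$, $U=\sin n\varphi/\sin\varphi$ and $r\sin\varphi=s\sin\psi$. Altogether,
$$\frac{\Lambda H_\mu}{2}\simeq\pi X\Big[nK\bar\epsilon^2+U\cos\varphi\sum_k(\epsilon_k-\bar\epsilon)^2+U\sin^2\psi\sum_j\frac{\sin j\varphi}{\sin(j+1)\varphi}\,|\boldsymbol\delta_j|^2\Big].\tag{B2}$$
This form is positive definite because $0<\varphi<\pi/n\le\pi/2$. The product of the ratios $\sin j\varphi/\sin(j+1)\varphi$ is $1/U$, and the Gaussian integral gives Eq. (25).

**Stopping case.** Let $L=\rho^{n-2j}$ in the head-on regime. The factor $1/\nu(\mathbf v_j)$ is bounded, so dominated convergence applies jointly in $\eta$ and the variables $\sqrt\Lambda\,\boldsymbol\psi_k$. By Eq. (B1), the latter become Gaussian, with covariance
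$$\frac{\delta_{kl}+1/(U-n)}{\mu s^2\rho^{n-2}U}$$
in each transverse direction. It remains to find the limit $\mathbf Y$ of $\mathbf v_j$.

The sum over $\eta$ in Eq. (20) becomes longitudinal, with variance $1-\rho^{2j}$. The longitudinal part of $\mathbf V_j$ is of second order in the $\boldsymbol\psi_k$ and does not contribute. To first order,
$$\mathbf V_k-\mathbf V_{k-1}=-2s(L\rho^{k-1}+\rho^{n-k})\,\mathbf n_k,\qquad \mathbf n_k=\mathbf e+\frac s\rho\sum_{l>k}\boldsymbol\psi_l-\frac{\boldsymbol\psi_k}2 .$$
Summing over $k\le j$ gives $\mathbf V_j=(s/\rho)\sum_k\beta_k\boldsymbol\psi_k$, where $\beta_k=2pL\rho^{k-1}-\mu$ for $k\le j$ and $\beta_k=-\mu$ for $k>j$. The geometric sums are
$$\sum_k\beta_k=\kappa L(1-\rho^j)-n\mu,\qquad\sum_k\beta_k^2=\kappa L^2(1-\rho^{2j})-2\mu\kappa L(1-\rho^j)+n\mu^2 .$$
Using $\kappa L=\mu U$ and $L\rho^{2j}=\rho^n=L-\mu$, the variance of each transverse component of $\mathbf Y$ is
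$$\frac{1}{\mu\rho^nU}\Big[\sum_k\beta_k^2+\frac{(\sum_k\beta_k)^2}{U-n}\Big]=\frac{\kappa}{U-n},$$
as stated in Sec. IV.
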